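# Private tests for relevant dependencies in high dimensions without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding, under differential privacy, whether any of $p$ dependence coefficients exceeds a threshold $\Delta$ in absolute value. The coefficients are estimated by bounded $U$-statistics of order $r$. Bastian, Dette and Dunsche (2025) gave an asymptotically valid test for $\log p=o(n^{1/5})$, under conditions on the covariances and on the gaps between the coefficients. We construct a purely $\varepsilon$-differentially private test that has level $\alpha$ for every sample size, dimension and distribution. If $\log p=o(n)$, it detects with asymptotic power $1-\alpha'$ an excess over $\Delta$ of size
$$\sigma\sqrt{\frac{2\log k}{n}}+\frac{2r}{n\varepsilon}\log\frac1{4\alpha\alpha'},$$
provided that this size is large compared with $n^{-1/2}$. Here $k$ is the unknown number of nearly extremal coefficients and $\sigma^2$ bounds their asymptotic variances. For Kendall's $\tau$ both constants are optimal. If $\log^3k=o(n)$ and these variances are bounded away from zero, the test is asymptotically as powerful as an oracle test that knows the nearly extremal set and the distribution of the statistic. The proof rests on a Gaussian approximation for maxima that holds in this whole range, with no logarithmic loss and no condition on the correlations.

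## 1. Introduction

When thousands of variables are recorded, some pairs will almost certainly be weakly dependent. It is then more informative to ask whether any association is large enough to matter. For coefficients $\theta=(\theta_1,\dots,\theta_p)^\top$, such as all pairwise Kendall's $\tau$'s of a random vector, this leads to the *relevant hypotheses*
$$H_0(\Delta):\ \|\theta\|_\infty\le\Delta\qquad\text{versus}\qquad H_1(\Delta):\ \|\theta\|_\infty>\Delta. \tag{1.1}$$
With medical or genetic data, the decision must also protect the individuals in the sample.

Bastian, Dette and Dunsche (2025), cited below as BDD, were the first to treat (1.1) in high dimensions under differential privacy. Their test privately selects the coordinates that lie above a gap in the ordered statistics and bootstraps only those. If no gap is found, it uses a conservative critical value. Their Theorems 4.3 and 4.4 give approximate zero-concentrated privacy and asymptotic validity for $\log p=o(n^{1/5})$. Validity requires a lower bound (V) on the variances, a sign condition (E) on the covariances (for their Gumbel fallback), and a condition (P) that the selection does not distort the law of the statistic. Consistency is proved if the selection fails with high probability, or if a dominant gap occurs among the first $\log p$ positions.

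This paper removes these restrictions and determines the cost of privacy. Its contributions are as follows.

1. We give a purely $\varepsilon$-private test that has level $\alpha$ in finite samples, simultaneously for all $\Delta$. The only assumption is that the kernel is bounded.
2. For $\log p=o(n)$, we bound its separation radius in terms of the number of nearly extremal coordinates. The price of privacy does not depend on the dimension.
3. We prove a lower bound that matches this radius, including its constants, for Kendall's $\tau$.
4. We show that the test attains oracle power when $\log^3k=o(n)$. As a by-product, the central limit theorem over rectangles holds for bounded i.i.d. vectors with arbitrary correlations whenever $\log^3p=o(n)$.

**Related work.** Without privacy, (1.1) was studied by Bastian, Dette and Heiny (2024). Our calibration combines the multiplier bootstrap (Chernozhukov, Chetverikov and Kato, 2013; Chen, 2018) with moment selection (Andrews and Soares, 2010; Romano, Shaikh and Wolf, 2014). Procedures that are both valid in finite samples and asymptotically efficient go back, for a scalar mean, to Romano and Wolf (2000).

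The idea of bounding the sensitivity of a resampling quantile, instead of privatizing each resample, is used by Kim and Schrab (2026) for permutation tests and by Pandey et al. (2026) for subsampling. In our construction this sensitivity can be made negligible relative to that of the statistic. This is what yields a sharp constant. The lower bound combines the truncated second moment method (Ingster, 1997) with a form of group privacy familiar from Awan and Slavković (2018) and Dong, Roth and Su (2022).

Gaussian approximation under unrestricted covariance has recently been improved by Gao and Zhang (2026), Lopes and Masini (2026), and Chernozhukov, Chetverikov, Kato and Koike (2026). The last paper gives the widest range known to us, namely $\log^3p\cdot\log n=o(n)$ for bounded coordinates, and conjectures that the extra logarithm in its bound can be removed. Aronow and Lopatto (2026) removed the corresponding factor for nondegenerate covariance. Logistic smoothing also appears in Chernozhukov et al. (2026). Lopes and Masini control third derivatives through log-concavity and a Fisher information, as we do in Lemma B.1. Our new step is to steer the random walk so that this information term cancels. The steering is reminiscent of Föllmer's drift (see Lehec, 2013).

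## 2. Background

### 2.1 Relevant hypotheses

The hypotheses (1.1) are nested. We therefore construct a lower confidence bound $\hat\Delta$ for $\|\theta\|_\infty$ and reject $H_0(\Delta)$ if $\hat\Delta>\Delta$. The probability of rejecting any true hypothesis is then $\mathbb P(\hat\Delta>\|\theta\|_\infty)$.

### 2.2 U-statistics

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. Let $h=(h_1,\dots,h_p)^\top$ be a symmetric kernel of order $r\le n/2$, put $\theta=\mathbb E\,h(X_1,\dots,X_r)$, and let $U$ be the associated $U$-statistic. Throughout we assume

**(B)** $|h_j|\le1$ for all $j$.

Any bounded kernel satisfies (B) after rescaling. We append $h_{p+j}=-h_j$, so that there are $2p$ coordinates, $\|\theta\|_\infty=\max_j\theta_j$ and $\|U\|_\infty=\max_jU_j$. The *extremal set* is $\mathcal E=\{j\le 2p:\theta_j=\|\theta\|_\infty\}$. The influence function and its jackknife estimate are
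$$g(x)=r\{\mathbb E\,h(x,X_2,\dots,X_r)-\theta\},\qquad \hat g_i=r(U^{[i]}-U),$$
where $U^{[i]}$ is the average of $h$ over the $r$-subsets that contain $i$. The entries of both are bounded by $2r$. We write $\sigma_j^2=\operatorname{Var}g_j(X_1)$.

### 2.3 Differential privacy

Two data sets are neighbors if they differ in one observation. A mechanism $\mathcal M$ is $\varepsilon$-differentially private ($\varepsilon$-DP) if $\mathbb P(\mathcal M(X)\in E)\le e^\varepsilon\,\mathbb P(\mathcal M(X')\in E)$ for all events $E$ and all neighbors $X,X'$. The sensitivity of a statistic is its largest change between neighbors. For $U_j$ it is at most $2r/n$.

Adding $s/\varepsilon$ times a standard Laplace variable to a statistic of sensitivity $s$ gives an $\varepsilon$-DP mechanism (Dwork and Roth, 2014). Every $\varepsilon$-DP mechanism is $\varepsilon^2/2$-zCDP (Bun and Steinke, 2016). The choice $\varepsilon=\sqrt{2\rho}$ therefore meets the privacy requirement of BDD with no failure probability.

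## 3. Baseline methodology

The concentration test in Section 3 of BDD compares $\|U\|_\infty-\Delta$ with a multiple of $\sqrt{\log p/n}$. It ignores the size of $\mathcal E$, the variances and the correlations, and is very conservative as a result. The remedy in BDD is to release an estimate of $\mathcal E$ and a covariance matrix on it. The first release needs a gap, and the second needs a small selected set.

A test needs neither release. It depends on these objects only through one number, the critical value. We show that this number can be made stable on every data set, so that a single addition of noise suffices.

## 4. Calibration without releasing the extremal set

Fix $\alpha\in(0,1/2)$ and $\varepsilon>0$, and put
$$\delta=\frac{\alpha n^{-1/9}}{100},\quad \ell=\log\frac{2p}{\delta},\quad z=3r\sqrt\ell,\quad \lambda=\min\Big\{1,\max\big\{\varepsilon\sqrt n,(\ell/n)^{1/4}\big\}\Big\},$$
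$$\beta=\frac{\lambda\sqrt n}{A},\qquad \phi=\frac{n^{1/6}}{A},\qquad b=\frac{2r(1+K\lambda)}{\varepsilon\sqrt n},\qquad e_k=\frac{\log k}{\sqrt n}+n^{-1/6}.$$
Here $A\ge24r$ and $K\ge3r$ are constants that depend only on $r$ and $\alpha$. They are fixed in the proofs of Propositions B.2 and C.1, respectively. Note that $\phi\le\beta$.

Let $F(x)=\beta^{-1}\log\sum_je^{\beta x_j}$ be the smooth maximum. Let $\xi=b\xi_1+\xi_2/\phi$, where $\xi_1$ is standard Laplace, $\xi_2$ is standard logistic, and both are independent of everything else.

**Algorithm 1.**

1. Compute $w_j=-\lambda\big(\sqrt n(\|U\|_\infty-U_j)-4z\big)_+$ for $j\le2p$, and $\hat N=\sum_je^{\beta w_j}$.
2. Draw $B=\lceil\delta^{-3}\rceil$ conditionally independent copies of $F(\hat Y+w)+\xi$, where $\hat Y=n^{-1/2}\sum_iZ_i\hat g_i$ and the $Z_i$ are i.i.d. $\mathcal N(0,1)$. Let $c^*$ be the $\lfloor(\alpha-20\delta)(B+1)\rfloor$-th largest copy.
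3. Put $\hat c=c^*+Ke_{\hat N}$.
4. With a fresh copy of $\xi$, release only $\hat\Delta=\|U\|_\infty+(\xi-\hat c)/\sqrt n$.

The penalty $w$ gradually removes coordinates that are far from the maximum, and $\hat N$ counts those that remain. For fixed $r$ and $\alpha$, the running time is polynomial in $n$ and $p$.

### 4.1 Statistical guarantees

Define the *nearly extremal set*
$$S=\big\{j\le 2p:\ \theta_j\ge\|\theta\|_\infty-2A\lambda^{-1}\sqrt{\ell/n}\big\},$$
and let $k\le2p$ be any upper bound for $|S|$. The algorithm uses neither $S$ nor $k$, and $k=2p$ is always allowed. For $\varepsilon\ge n^{-1/2}$, the window defining $S$ has width $O(\sqrt{\log(np)/n})$. For a set $J$ of coordinates, put $T_J=\max_{j\in J}\sqrt n(U_j-\theta_j)$.

In asymptotic statements $r$ and $\alpha$ are fixed, while $P$, $h$, $p$, $\varepsilon$ and $\Delta$ may depend on $n$.

**Theorem 4.1.** *Assume (B).*

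*(1) For all $n\ge2r$, all $p$, all $\varepsilon>0$ and all $P$,*
$$\mathbb P(\hat\Delta>\|\theta\|_\infty)\le\alpha .$$

*For the remaining parts, assume $\log p=o(n)$.*

*(2) We have $\hat\Delta-\|\theta\|_\infty=O_{\mathbb P}\big(\sqrt{\log(2k)/n}+1/(n\varepsilon)\big)$.*

*(3) Fix $\sigma,\eta>0$ and $\alpha'\in(0,1/2)$, and suppose that $\max_{j\in S}\sigma_j\le\sigma+o(1)$. Put*
$$t_n(\omega)=\sigma\sqrt{\frac{2\log k}{n}}+\frac{\omega}{n\varepsilon}\log\frac1{4\alpha\alpha'}. \tag{4.1}$$
*If $\sqrt n\,t_n(2r)\to\infty$ and $\|\theta\|_\infty\ge\Delta+(1+\eta)t_n(2r)$, then $\liminf\mathbb P(\hat\Delta>\Delta)\ge1-\alpha'$.*

*(4) Suppose that $\log^3k=o(n)$ and that $\min_{j\in S}\sigma_j$ is bounded away from zero. Then there are deterministic $c_n$ with $\mathbb P(T_S+\xi>c_n)\to\alpha$ such that, with probability tending to one, Algorithm 1 rejects every $H_0(\Delta)$ that is rejected by the oracle rule*
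$$\sqrt n(\|U\|_\infty-\Delta)+\xi>c_n .$$
*If $n\varepsilon^2/\log(2k)\to\infty$, the same holds for the non-private oracle, in which $\xi$ is replaced by $0$. If $S=\mathcal E$, then $\mathbb P(\hat\Delta>\|\theta\|_\infty)\to\alpha$.*

**Theorem 4.2.** *Under (B), Algorithm 1 is $\varepsilon$-DP.*

**Remark 4.3.** Take $\varepsilon$ fixed, as in BDD. Parts (2), (1) and (3), the last with $k=2p\to\infty$ and $\sigma=r$, give the three conclusions of their Theorem 4.3, in that order. They do so for $\log p=o(n)$, and without (P), (V), (E) or a gap. Part (4) allows nearly extremal sets of size $\exp(o(n^{1/3}))$, whereas BDD bootstrap at most $\log p$ coordinates.

### 4.2 Optimality

**Theorem 4.4.** *Assume (B), let $\alpha'\in(0,1/2)$, and let $n\varepsilon\to\infty$. Let $P_n$ satisfy $\|\theta(P_n)\|_\infty=\Delta$, and let $E_n\subset\mathcal E$ have $k$ elements, where $\log k=o(n)$. Suppose that, for constants $\sigma,\omega,c>0$:*

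*(i) the variables $g_j(X_1)$, $j\in E_n$, are uncorrelated and have variance $\sigma^2$;*

*(ii) for each $j\in E_n$ there are a point $x_j$ and a set $B_j$ with $P_n(B_j)\ge c$, such that $g_j(x_j)-g_j(y)\ge\omega$ for all $y\in B_j$.*

*Suppose also that $\sqrt n\,t_n(\omega)\to\infty$. Consider any $\eta\in(0,1)$ and any $\varepsilon$-DP tests whose rejection probability under $P_n$ is at most $\alpha+o(1)$. Then there are laws $Q_n$, at total variation distance $o(1)$ from $P_n$, such that*
$$\|\theta(Q_n)\|_\infty\ge\Delta+(1-\eta)t_n(\omega)$$
*for large $n$, and the power against $Q_n$ has limit superior less than $1-\alpha'$.*

**Example 4.5 (Kendall's $\tau$).** Here $r=2$. Fix $\Delta\in(0,1)$. Under $P_n$, let the vector contain $k$ independent, identically distributed Gaussian pairs with $\tau=\Delta$, and let its other components be independent. Then (i) holds. The influence function of a pair tends to $2(1-\Delta)$ at $(\infty,\infty)$ and to $2(-1-\Delta)$ at $(\infty,-\infty)$. Hence (ii) holds for every $\omega<4=2r$.

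Let $\log p=o(n)$. Every law at total variation distance $o(1)$ from $P_n$ eventually has $S\subset E_n$ and $\max_{j\in S}\sigma_j\le\sigma+o(1)$. Theorems 4.1(3) and 4.4 thus match. Whenever $n\varepsilon\to\infty$ and $\sqrt n\,t_n(4)\to\infty$, the local minimax separation radius is
$$(1+o(1))\Big\{\sigma\sqrt{\frac{2\log k}{n}}+\frac{4}{n\varepsilon}\log\frac1{4\alpha\alpha'}\Big\}.$$
In particular, privacy is free to first order exactly when $n\varepsilon^2\log k\to\infty$. Since $\log k=o(n)$ is arbitrary, the condition $\log p=o(n)$ is also necessary for uniform detection of a vanishing excess.

The first constant remains sharp when all pairs are extremal. Take components $V+u_a$, with $V$ uniform on $\{1,2\}$ and the $u_a$ independent and uniform on $[0,1]$. Every pair has $\tau=1/2$, and the influence functions $(2u_a-1)(2u_{a'}-1)$ are uncorrelated. So Theorem 4.4 applies with $k=p$, $\sigma=1/3$ and $\omega=1$.

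### 4.3 Gaussian approximation

The range in Theorem 4.1(4) comes from the following consequence of Proposition B.2.

**Corollary 4.6.** *Let $X_1,\dots,X_n\in\mathbb R^p$ be i.i.d. and centered, with uniformly bounded coordinates whose variances are bounded away from zero. Let $\Gamma$ be centered Gaussian with the same covariance. If $\log^3p=o(n)$, then*
$$\sup_{R\text{ rectangle}}\Big|\mathbb P\Big(n^{-1/2}\sum_{i=1}^nX_i\in R\Big)-\mathbb P(\Gamma\in R)\Big|\to0.$$

This range cannot be enlarged. By Cramér's expansion, the approximation fails for independent skewed coordinates when $\log^3p\asymp n$; see also the lower bounds in Chernozhukov et al. (2026). Our error bound decays more slowly in $n$ than theirs, so it does not settle their conjecture on the rate.

## 5. Conclusions

Relevant hypotheses can be tested under pure differential privacy with a finite-sample guarantee and no structural assumption. For Kendall's $\tau$, the sampling cost and the privacy cost add, with the constants in (4.1).

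The results have limitations. The constants $A$ and $K$ have not been optimized, and we make no claim about power at practical sample sizes. Unlike the method of BDD, Algorithm 1 does not report which coordinates are extremal. The lower bound concerns pure privacy, and it matches the constant $2r$ only when the influence functions have nearly full range. We do not determine the best possible power when $k$ is bounded and $\varepsilon\asymp n^{-1/2}$. Nor do we know whether a non-Gaussian calibration could extend Theorem 4.1(4) beyond $\log^3k=o(n)$.

## Appendix A. Proof of the privacy statement

In the appendices $\|\cdot\|$ is the maximum norm and $\nu=2r/\sqrt n$. Unless stated otherwise, $C$ depends only on $r$ and $\alpha$ and may change from line to line. When there are $k$ coordinates we put $m=\log(2k/\delta)$. Then $\log n\le9m$ and $m/\sqrt n\le Ce_k$.

### A.1 The smooth maximum

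The function $F$ is convex, increasing and $1$-Lipschitz. It satisfies $F(x+t\mathbf 1)=F(x)+t$ and $0\le F(x)-\max_jx_j\le\beta^{-1}\log k$. Its gradient is the probability vector $\pi_j\propto e^{\beta x_j}$.

Put $G(y)=1/(1+e^{-\phi y})$ and $f=G\circ F$. For any random vector $Y$ independent of $\xi_2$,
$$\mathbb P(F(Y)+\xi_2/\phi>t)=\mathbb Ef(Y-t\mathbf 1). \tag{A.1}$$
Moreover, $G'$ is log-concave, $G'\le\phi$, $|G''|\le\phi G'$ and $|G'''|\le\phi^2G'$.

Now let $Y$ be centered Gaussian, possibly degenerate. Define $\Psi(x)=\mathbb Ef(x+Y)$, $q_j=\partial_j\Psi$ and $Q=\sum_jq_j$. For $a\in\mathbb R^k$ define
$$D(a)=\beta\,\mathbb E\big[G'(F)\operatorname{Var}_\pi(a)\big],\qquad I(a)=\sum_j\frac{(\partial_aq_j)^2}{q_j},$$
where $F$ and $\pi$ are evaluated at $x+Y$. Both $D$ and $I$ are nonnegative quadratic forms in $a$.

**Lemma A.1.**

*(i) Each $q_j$ is log-concave, and $\sum_l|\partial_lq_j|\le3\beta q_j$.*

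*(ii) We have $|\partial_a^2\Psi-D(a)|\le\phi\|a\|^2Q$, $\ |\partial_a^2Q|\le\phi D(a)+\phi^2\|a\|^2Q$, and $D(a)\le\beta\sum_jq_ja_j^2$.*

*(iii) Replacing $x$ by $x+y$ changes $Q$ and $D(a)$ by a factor of at most $e^{5\beta\|y\|}$.*

*Proof.* We have $\partial_jf=G'(F)\pi_j$, so $\log\partial_jf=\beta x_j+\{\log G'(F)-\beta F\}$. The map $y\mapsto\log G'(y)-\beta y$ is concave, and it is nonincreasing because $\phi\le\beta$. Since $F$ is convex, $\partial_jf$ is log-concave. By Prékopa's theorem, so is $q_j$. The second claim in (i) follows from $\partial_l\pi_j=\beta\pi_j(1_{j=l}-\pi_l)$.

For (ii), use $\partial_a^2G(F)=G''(F)(\pi\cdot a)^2+\beta G'(F)\operatorname{Var}_\pi(a)$, and the same identity with $G'$ in place of $G$. For (iii), write $\operatorname{Var}_\pi(a)=\frac12\sum_{j,l}\pi_j\pi_l(a_j-a_l)^2$. Each $\pi_j$ changes by a factor of at most $e^{2\beta\|y\|}$, and $G'(F)$ by at most $e^{\phi\|y\|}$. ∎

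### A.2 Proof of Theorem 4.2

Given the data, $\hat Y\sim\mathcal N(0,\hat\Sigma)$ with $\hat\Sigma=n^{-1}\sum_i\hat g_i\hat g_i^\top$. Let $c_X(u)$ be the upper $u$-quantile of the conditional law of $F(\hat Y+w)+\xi$. This law has a positive density.

If one observation is changed, then $\hat g_i$ changes by at most $4r^2/n$ for every other index $i$. Hence the entries of $\hat\Sigma$ change by at most $(8r^2+16r^3)/n\le24r^3/n$. Let $\hat\Sigma'$ be the new matrix, let $Y_s\sim\mathcal N(0,(1-s)\hat\Sigma+s\hat\Sigma')$, and put $d=36r^3\beta/n$. Gaussian interpolation and Lemma A.1(i) give, for every $x$,
$$\frac{d}{ds}\,\mathbb Ef(x+Y_s+sd\mathbf 1)\ge\Big(d-\frac12\cdot\frac{24r^3}{n}\cdot3\beta\Big)Q=0 .$$
By (A.1), the change of covariance therefore shifts the bootstrap law by at most $d\le3r^2\lambda/(2\sqrt n)$ in stochastic order. This remains true after adding the independent variable $b\xi_1$.

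The vector $w$ changes by at most $4r\lambda/\sqrt n$. Consequently $\log\hat N=\beta F(w)$ changes by at most $\lambda/6$. For each fixed $u$, the statistic $\sqrt n\|U\|-c_X(u)-Ke_{\hat N}$ thus has sensitivity at most
$$\frac{2r+\lambda(3r^2/2+4r+K/6)}{\sqrt n}\le\frac{2r(1+K\lambda)}{\sqrt n}=b\varepsilon .$$

By the quantile transformation, $c^*$ has the same conditional law as $c_X(V)$. Here $V$ is the $\lfloor(\alpha-20\delta)(B+1)\rfloor$-th smallest of $B$ independent uniform variables, and is independent of the data. Given $V$ and $\xi_2$, the output is an $\varepsilon$-DP Laplace mechanism. Averaging over $V$ and $\xi_2$ preserves this property. ∎

## Appendix B. Gaussian and bootstrap approximation

For real random variables, write $X\preceq_{s,\kappa}Y$ if $\mathbb P(X>t)\le\mathbb P(Y>t-s)+\kappa$ for all $t$. Call $X$ and $Y$ *$(s,\kappa)$-close* if this holds in both directions. Along a chain of such relations the parameters add. The relations are preserved when independent noise with the same law is added to both sides.

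### B.1 Comparison with a Gaussian vector

**Lemma B.1.** *If $\beta\|a\|\le1/3$, then for all real $s$ and an absolute constant $C$,*
$$\Big|\Psi(x+sa)-\Psi(x)-s\,\partial_a\Psi(x)-\frac{s^2}2\partial_a^2\Psi(x)\Big|\le Ce^{C|s|}\|a\|\,\{I(a)+\phi D(a)+\phi^2\|a\|^2Q\},$$
*where the right side is evaluated at $x$.*

*Proof.* Regard all quantities as functions of $s$ along the line $x+sa$. Log-concavity gives $q_j''\le(q_j')^2/q_j$. Since $|q_j''|=2(q_j'')_+-q_j''$, we obtain
$$\sum_j|q_j''|\le2I+|Q''|.$$
By Lemma A.1(i), $|q_j'|\le q_j$. Hence $|I'|\le2\sum_j|q_j''|+I\le5I+2|Q''|$. By Lemma A.1(ii) and (iii), $|Q''(s)|\le e^{2|s|}R$, where $R=\phi D(a)+\phi^2\|a\|^2Q$ is evaluated at $s=0$. Gronwall's inequality gives $I(s)\le Ce^{C|s|}(I(0)+R)$. Finally,
$$|\Psi'''|=\Big|\sum_ja_jq_j''\Big|\le\|a\|(2I+|Q''|),$$
and Taylor's formula completes the proof. ∎

**Proposition B.2.** *Let $v_1,v_2,\dots\in\mathbb R^k$ be i.i.d. and centered, with $\|v_i\|\le\nu$. Let either $Z_i\equiv1$, or let the $Z_i$ be i.i.d. $\mathcal N(0,1)$ and independent of the $v_i$. Put $W_N=\sum_{i\le N}Z_iv_i$ and $\Sigma=n\,\mathbb Ev_1v_1^\top$, and let $\Gamma\sim\mathcal N(0,\Sigma)$. For all $x\in\mathbb R^k$ and $\lambda\in[n^{-1/3},1]$, the variables*
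$$F(x+W_n)+\xi_2/\phi\qquad\text{and}\qquad F(x+\Gamma)+\xi_2/\phi$$
*are $(Ce_k,5\delta)$-close.*

*Proof.* We first let the number of summands be Poisson. Fix $T\in(0,2]$, and let the pairs $(Z_i,v_i)$ arrive at the times of an independent Poisson process $N_t$ of rate $n$. For $0\le t\le T$, let $\Psi_t(y)=\mathbb Ef(y+\sqrt{T-t}\,\Gamma)$, with associated quantities $q_j,Q,D,I$. Below, $\mathbb E_v$ integrates over a generic pair $(Z,v)$. The heat equation reads $\partial_t\Psi_t=-\frac n2\mathbb E_v\partial_v^2\Psi_t$.

*Step 1: the steering vector.* At a point $(t,y)$, define $u\in\mathbb R^k$ by $u_j=\partial_vq_j/q_j$. This vector is linear in $v$, and $\|u\|\le3\beta\nu$. By definition,
$$u^\top\nabla^2\Psi_t\,v=\sum_jq_ju_j^2=I(v).$$
Lemma A.1, the symmetry of the Hessian and the Cauchy–Schwarz inequality give
$$|u^\top\nabla^2\Psi_t\,u|\le3\beta I(v),\qquad D(u)\le\beta I(v),\qquad I(u)\le3\beta\sum_{j,l}|\partial_lq_j|u_l^2\le9\beta^2I(v).$$

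Fix a sign $\chi\in\{-1,1\}$ and a number $\kappa\in[\nu,1/(12\beta)]$, and put $a=v-\chi\kappa u$. Then $\|a\|\le2\nu$, $I(a)\le CI(v)$ and $\phi D(a)\le2\phi D(v)+CI(v)$, with absolute constants. Apply Lemma B.1 with $s=Z$, using $\mathbb E_va=0$ and $\mathbb EZ^2=1$. For an absolute constant $C_0\ge1$, we obtain
$$\Big|\mathbb E_v\Big[\Psi_t(y+Za)-\Psi_t(y)-\tfrac12a^\top\nabla^2\Psi_t\,a\Big]\Big|\le C_0\nu\,\mathbb E_v\big[I(v)+\phi D(v)+\phi^2\nu^2Q\big]. \tag{B.1}$$
We now fix $\kappa=8C_0\nu$ and $A=192C_0r$. With these choices $\kappa\beta\le1/12$, as required.

*Step 2: the steered process.* Start at $y_0=x$. At an arrival, let $y_t$ jump by $Za$, with $a$ computed at $(t,y_{t-})$. Between arrivals, let coordinate $j$ move with velocity
$$\chi\big\{\tfrac34\kappa n\,\mathbb E_vu_j^2-d_t\big\},$$
where $d_t\ge0$ is a deterministic integrable function chosen below. The first term is bounded and Lipschitz in $y$, because the first two derivatives of $q_j$ are bounded by multiples of $q_j$. So the process is well defined.

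Let $\mathcal G$ be the drift of $\Psi_t(y_t)$ in Dynkin's formula:
$$\mathcal G=n\,\mathbb E_v\Big[\Psi_t(y+Za)-\Psi_t(y)-\tfrac12\partial_v^2\Psi_t\Big]+\chi\big\{\tfrac34\kappa n\,\mathbb E_vI(v)-d_tQ\big\}.$$
By Step 1,
$$\tfrac12a^\top\nabla^2\Psi_t\,a=\tfrac12\partial_v^2\Psi_t-\chi\kappa I(v)+\tfrac12\kappa^2u^\top\nabla^2\Psi_t\,u,$$
and the last term is at most $\kappa I(v)/8$ in absolute value. Together with (B.1), this gives
$$\chi\mathcal G\le\kappa n\,\mathbb E_vI(v)\Big(-1+\frac18+\frac18+\frac34\Big)+C_0\nu\big\{\phi\,n\,\mathbb E_vD(v)+4r^2\phi^2Q\big\}-d_tQ .$$
The coefficient of $I(v)$ is zero.

By Lemma A.1(ii) and Gaussian integration by parts,
$$n\,\mathbb E_vD(v)\le\frac{\mathbb E[\Gamma\cdot\nabla f(y+\sqrt{T-t}\,\Gamma)]}{\sqrt{T-t}}+4r^2\phi Q\le\frac{C\sqrt m\,Q+\delta}{\sqrt{T-t}}+4r^2\phi Q .$$
For the second inequality, we used $\Gamma\cdot\nabla f\le\|\Gamma\|G'(F)$ and chose $C$ so that $\phi\,\mathbb E[\|\Gamma\|1\{\|\Gamma\|>C\sqrt m\}]\le\delta$.

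Take $d_t=C\nu\{\phi^2+\phi\sqrt{m/(T-t)}\}$ with $C$ large. Then $\chi\mathcal G\le C_0\nu\phi\,\delta/\sqrt{T-t}$. Since $C_0\nu\phi\le1/96$, integration over $t$ yields
$$\chi\{\mathbb Ef(y_T)-\mathbb Ef(x+\sqrt T\,\Gamma)\}\le\delta. \tag{B.2}$$
Also, $\int_0^Td_t\,dt\le C\nu(\phi^2+m)\le Ce_k$.

*Step 3: the cost of steering.* By construction,
$$y_T=x+W_{N_T}-\chi\kappa\Lambda_T-\chi\Big(\int_0^Td_t\,dt\Big)\mathbf 1,\qquad \Lambda_{t,j}=\sum_{\text{arrivals}\le t}Zu_j-\frac34n\int_0^t\mathbb E_vu_j^2\,ds .$$
Since $|u_j|\le1/2$ and $\mathbb E_v[Zu_j]=0$, we have $\mathbb E_v[e^{Zu_j}-1]\le\frac34\mathbb E_vu_j^2$ for both choices of $Z$. Hence each $\exp(\Lambda_{t,j})$ is a supermartingale starting at $1$. By Markov's inequality and a union bound, $\max_j\Lambda_{T,j}\le m$ with probability at least $1-\delta$.

On this event, $\chi(y_T-x-W_{N_T})\ge-Ce_k$ in every coordinate. Now use (B.2) with both signs, the monotonicity of $f$, and (A.1) with $x$ replaced by $x-t\mathbf 1$. It follows that $F(x+W_{N_T})+\xi_2/\phi$ and $F(x+\sqrt T\,\Gamma)+\xi_2/\phi$ are $(Ce_k,2\delta)$-close.

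*Step 4: a fixed number of summands.* Let $\varrho=C\sqrt{\log(1/\delta)/n}$. If $\varrho>1/2$, then $n$ is bounded. The proposition is then immediate, because $\|W_n\|$ and $\|\Gamma\|$ are at most $C\sqrt m\le Ce_k$ with probability $1-\delta$.

Otherwise, for suitable $C$, each of the events $n\le N_{1+\varrho}\le n+2\varrho n$ and $n-2\varrho n\le N_{1-\varrho}\le n$ has probability at least $1-\delta$. For $n_1\le n_2\le n_1+2\varrho n$, convexity gives
$$F(x+W_{n_2})\ge F(x+W_{n_1})+\pi(x+W_{n_1})\cdot(W_{n_2}-W_{n_1}).$$
Given $W_{n_1}$, the last term is sub-Gaussian with variance proxy $2\varrho n\nu^2$. With probability at least $1-\delta$, it is therefore at least $-C\sqrt{\varrho\log(1/\delta)}\ge-Cn^{-1/6}$. Moreover, with probability at least $1-\delta$,
$$|F(x+\sqrt{1\pm\varrho}\,\Gamma)-F(x+\Gamma)|\le\varrho\|\Gamma\|\le Cm/\sqrt n .$$
Combining these bounds with Step 3, for $T=1+\varrho$ and for $T=1-\varrho$, gives the two directions of the claim. ∎

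*Proof of Corollary 4.6.* Rescale so that $|X_{ij}|\le2$, append the negatives of all coordinates, and take $r=\lambda=1$ and $\alpha=1/4$. Up to monotone limits, every rectangle has the form $\{y:\max_j(x_j+y_j)\le0\}$.

Since $e_{2p}\sqrt{\log(2p)}\to0$, we can choose $s_n$ with $s_n/e_{2p}\to\infty$ and $s_n\sqrt{\log(2p)}\to0$. We have $0\le F-\max\le Ce_{2p}$ and $\mathbb P(|\xi_2|/\phi>s_n)\to0$. So Proposition B.2 shows that the two maxima are $(Cs_n,o(1))$-close, uniformly in $x$.

Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017) states that, for a centered Gaussian vector in $\mathbb R^k$ with all variances at least $\sigma_0^2$,
$$\mathbb P\big(t<\max_j(x_j+\Gamma_j)\le t+s\big)\le s\big(\sqrt{2\log k}+2\big)/\sigma_0. \tag{B.3}$$
This makes the shift $Cs_n$ negligible. ∎

### B.2 The bootstrap

**Lemma B.3.** *In the setting of Proposition B.2, let the $Z_i$ be Gaussian. With probability at least $1-\delta$, the conditional law of $F(W_n)+\xi_2/\phi$ given $v_1,\dots,v_n$ is $(Ce_k,\delta)$-close to its unconditional law.*

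*Proof.* Let $H(t)$ be the conditional tail function and $\bar H=\mathbb EH$. Let $H_i$ be the function $H$ computed with $v_i$ replaced by $0$. We use the notation of Section A.1 conditionally, with $Y=W_n$ and $x=-t\mathbf 1$. Then $H(t)=\Psi(x)$, $Q\le\phi$ and $\int Q\,dt=1$.

Expand to second order in $Z_i$. By Lemma A.1(ii) and (iii), the second derivative is at most $Ce^{|Z_i|}\{D(v_i)+\phi\nu^2Q\}$ in absolute value along the relevant segment. Here we also used (iii) to compare $D$ and $Q$ with and without the $i$-th summand. Therefore
$$|H-H_i|\le C\{D(v_i)+\phi\nu^2Q\}\le C\{|\partial_{v_i}^2\Psi|+\phi\nu^2Q\}.$$
Gaussian integration by parts gives $\partial_{v_i}^2\Psi=\sum_jv_{ij}\gamma_{ij}$, where $\gamma_{ij}=\mathbb E[Z_i\,\partial_jf(x+W_n)]$.

Let $\mu=(\gamma_{ij}/q_j)_{i\le n}$ be the mean of $(Z_i)_{i\le n}$ under the weight $\partial_jf/q_j\le\phi/q_j$. Jensen's inequality gives $e^{|\mu|_2^2}\le(\phi/q_j)e^{|\mu|_2^2/2}$. That is, $\sum_i\gamma_{ij}^2\le2q_j^2\log(\phi/q_j)$. By the Cauchy–Schwarz inequality and concavity,
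$$\sum_i(\partial_{v_i}^2\Psi)^2\le\nu^2Q\sum_{i,j}\frac{\gamma_{ij}^2}{q_j}\le2\nu^2Q^2\log\frac{k\phi}{Q}.$$
Since $Q\log(\phi/Q)\le\phi$, we get $\sum_i(H-H_i)^2\le C\phi Q(m+\phi^2)/n$. The Efron–Stein inequality and integration over $t$ yield
$$\mathbb E\int(H-\bar H)^2dt\le C\phi(m+\phi^2)/n\le Ce_k\delta^3 .$$

With probability at least $1-\delta$, the integral is thus at most $s\delta^2$, where $s=Ce_k$. Suppose that $H(t)>\bar H(t-s)+\delta$ for some $t$. By monotonicity, $H-\bar H>\delta$ on all of $[t-s,t]$, which is a contradiction. The other direction is symmetric. ∎

For a set $J$ of coordinates, let $F_J$ denote the smooth maximum over $J$.

**Proposition B.4.** *Let $J$ be a deterministic nonempty set of $k$ coordinates. With probability at least $1-2\delta$, the conditional law of $F_J(\hat Y)+\xi$ given the data is $(Ce_k,13\delta)$-close to the law of $F_J(\sqrt n(U-\theta))+\xi$.*

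*Proof.* Put $v_i=g(X_i)/\sqrt n$. Arcones and Giné (1993, Proposition 2.3) show that a completely degenerate $U$-statistic of order $s$, with kernel bounded by $1$, exceeds $(y/n)^{s/2}$ in absolute value with probability at most $C_se^{-y/C_s}$.

Apply this to the Hoeffding components of orders $2,\dots,r$. With probability at least $1-\delta$, they are all bounded on $J$ by $C\min\{1,(m/n)^{s/2}\}\le Cm/n$. Hence, with this probability,
$$\max_{j\in J}\Big|\sqrt n(U_j-\theta_j)-\sum_iv_{ij}\Big|\le Cm/\sqrt n. \tag{B.4}$$

Given $X_i$, the statistic $U^{[i]}$ is a $U$-statistic of order $r-1$. By Hoeffding's inequality, with probability at least $1-\delta$ we have $|\hat g_{ij}-g_j(X_i)|\le C\sqrt{m/n}$ for all $i\le n$ and $j\in J$. On this event, $\hat Y-\sum_iZ_iv_i$ is conditionally Gaussian with variances at most $Cm/n$ on $J$. Its maximum norm on $J$ is therefore at most $Cm/\sqrt n$ with conditional probability at least $1-\delta$.

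Now chain (B.4), Proposition B.2 with $Z_i\equiv1$, Proposition B.2 with Gaussian $Z_i$, Lemma B.3 and the last bound. The errors add up to $(1+5+5+1+1)\delta$. Finally, add $b\xi_1$ to both sides. ∎

## Appendix C. Statistical guarantees

Let $c_J(u)$ be the upper $u$-quantile of $T_J+\xi$. Put
$$T=\sqrt n(\|U\|-\|\theta\|),\qquad S_0=\{j:\sqrt n(\|\theta\|-\theta_j)\le2z\},\qquad \rho_n=\frac{\log(2k)}{\lambda\sqrt n}+n^{-1/6}.$$
Then $\mathcal E\subset S_0\subset S$, and
$$\sqrt n(\hat\Delta-\|\theta\|)=T+\xi-\hat c. \tag{C.1}$$

### C.1 The critical value

**Proposition C.1.** *With probability at least $1-6\delta$, we have $T\le T_{S_0}$ and $\hat c\ge c_{S_0}(\alpha-6\delta)$. If $\ell\le n$, then on the same event*
$$\hat c\le c_S(\alpha-35\delta)+C\rho_n .$$

*Proof.* As in Section A.2, write $c^*=c_X(V)$. We work on the intersection of the following events:

- $\sqrt n\|U-\theta\|\le z$, which fails with probability at most $\delta$ by the bounded differences inequality;
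- $|V-(\alpha-20\delta)|\le\delta$, which fails with probability at most $\delta$ by Chebyshev's inequality, since $\operatorname{Var}V\le1/(4B)$;
- the events of Proposition B.4 for $J=S_0$ and for $J=S$.

On the first event, every maximizer of $U$ lies in $S_0$, so $T\le T_{S_0}$. Moreover, $w_j=0$ for $j\in S_0$. Hence $\hat N\ge|S_0|$ and $F(\hat Y+w)\ge F_{S_0}(\hat Y)$. Since the smooth maximum dominates the maximum, Proposition B.4 gives
$$c_{S_0}(V+13\delta)\le c_X(V)+Ce_{|S_0|}.$$
The constant $C$ here does not depend on $b$, and hence not on $K$. Fix $K\ge\max\{C,3r\}$. As $V+13\delta\le\alpha-6\delta$, the lower bound for $\hat c$ follows.

Now let $\ell\le n$. Then $\lambda\ge\sqrt{\ell/n}$, so $\ell/\beta\le A\sqrt\ell$. For $j\notin S$, using $A\ge24r$,
$$w_j\le-2A\sqrt\ell+6z\le-2z-\ell/\beta .$$
It follows that $\hat N\le k+1$. With conditional probability at least $1-\delta$ we have $\|\hat Y\|\le z$, and then
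$$\sum_{j\notin S}e^{\beta(\hat Y_j+w_j)}\le e^{-\beta z}\le\sum_{j\in S}e^{\beta\hat Y_j}.$$
In that case $F(\hat Y+w)\le F_S(\hat Y)+\beta^{-1}\log2$. Also, $F_S(\sqrt n(U-\theta))\le T_S+\beta^{-1}\log k$. Proposition B.4 therefore gives
$$c_X(V)\le c_S(V-14\delta)+Ce_k+\beta^{-1}\log(2k).$$
Since $V-14\delta\ge\alpha-35\delta$, the upper bound follows. ∎

### C.2 Proof of Theorem 4.1

*Part (1).* By (C.1) and Proposition C.1,
$$\mathbb P(\hat\Delta>\|\theta\|)\le\mathbb P\big(T_{S_0}+\xi>c_{S_0}(\alpha-6\delta)\big)+6\delta=\alpha .$$

*Part (2).* Now $\ell=o(n)$. Since $\log k\le\ell$ and $\lambda\ge(\ell/n)^{1/4}$, we have $\rho_n=o(\sqrt{\log(2k)})$. Both $T$ and $T_{S_0}$ are at least $\sqrt n(U_j-\theta_j)=O_{\mathbb P}(1)$ for any $j\in\mathcal E$. With probability tending to one, both are at most $T_S$, and $T_S=O_{\mathbb P}(\sqrt{\log(2k)})$ by a union bound. So the two quantiles in Proposition C.1 are $O(\sqrt{\log(2k)}+b)$, and $\xi$ is of this order in probability. The claim follows from (C.1).

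*Part (3).* Put $y_n=\sqrt n\,t_n(2r)\to\infty$. Since $\lambda\le\varepsilon\sqrt n+(\ell/n)^{1/4}$, we have $b=2r/(\varepsilon\sqrt n)+o(y_n)$. Therefore
$$y_n=\sigma\sqrt{2\log k}+b\log\frac1{2\alpha}+b\log\frac1{2\alpha'}+o(y_n).$$
Apply Bernstein's inequality to each $\sum_iv_{ij}$, $j\in S$, with failure probability $e^{-y_n}/k$. Together with (B.4), this shows that $T_S\le\sigma\sqrt{2\log k}+o(y_n)$ with probability tending to one. The upper $u$-quantile of $\xi_1$ is $\log(1/(2u))$ for $u\le1/2$. So Proposition C.1 gives
$$\hat c\le\sigma\sqrt{2\log k}+b\log\frac1{2\alpha}+o(y_n)$$
with probability tending to one. Also, $T+\xi_2/\phi\ge-o_{\mathbb P}(y_n)$. By (C.1), with probability tending to one,
$$\sqrt n(\hat\Delta-\Delta)\ge b\Big(\xi_1+\log\frac1{2\alpha'}\Big)+\frac{\eta y_n}2 .$$
The term in parentheses is positive with probability $1-\alpha'$.

*Part (4).* By (B.4), Corollary 4.6 and (B.3),
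$$\sup_t\mathbb P(t<T_S\le t+s_n)\to0\qquad\text{whenever }s_n\sqrt{\log(2k)}\to0. \tag{C.2}$$
We claim that $\sup_t\mathbb P(t<T_S+\xi\le t+C\rho_n)\to0$. For those $n$ with $\lambda=1$, this follows from (C.2), because $\log^3k=o(n)$. For those with $\lambda<1$, we have $b\ge2/\lambda$. Then $\xi$ has density at most $\lambda/4$, and $\lambda\rho_n\to0$.

Hence $c_n=c_S(\alpha-35\delta)+C\rho_n$ satisfies $\mathbb P(T_S+\xi>c_n)\to\alpha$. By Proposition C.1, $\hat c\le c_n$ with probability tending to one. This proves the first assertion.

If $n\varepsilon^2/\log(2k)\to\infty$, there is $s_n=o(1/\sqrt{\log(2k)})$ with $\mathbb P(|\xi|>s_n)\to0$. Then $\hat c-\xi\le c_n+s_n$ with probability tending to one, and $\mathbb P(T_S>c_n+s_n)\to\alpha$ by (C.2). This proves the second assertion.

If $S=\mathcal E$, then $T\ge T_S$. So $\mathbb P(\hat\Delta>\|\theta\|)\ge\mathbb P(T_S+\xi>c_n)-o(1)$, and the right side tends to $\alpha$. Part (1) gives the reverse inequality. ∎

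### C.3 Proof of Theorem 4.4

Write $t_n=t_n(\omega)$ and $\vartheta=1-\eta/2$. Note that $t_n\to0$. Let $\psi(X)\in[0,1]$ be the rejection probability of the test on the data set $X$.

*Step 1: an undetectable perturbation.* If $\log k\le\sqrt n\,t_n$, put $a=0$. In this case the first term of (4.1) is $o(t_n)$. Otherwise put $a=\vartheta\sigma^{-1}\sqrt{2\log k/n}$; along such $n$ we have $k\to\infty$. For $j\in E_n$, let $dQ_j=(1+ag_j)\,dP_n$, with likelihood ratio $L_j=\prod_i(1+ag_j(X_i))$.

We claim that $k^{-1}\sum_jL_j\to1$ in $L^1(P_n^{\otimes n})$. Only the case $a>0$ needs proof. Under $Q_j^{\otimes n}$, the variable $\log L_j$ has mean $(\vartheta^2+o(1))\log k$ and variance $O(\log k)$. So $\tilde L_j=L_j1\{L_j\le k^\vartheta\}$ satisfies $\mathbb E\tilde L_j\to1$, uniformly in $j$.

Moreover, $\mathbb E\tilde L_j^2\le k^\vartheta$, and $\mathbb E\tilde L_j\tilde L_l\le\mathbb EL_jL_l=1$ for $j\ne l$ by (i). Thus the average of the $\tilde L_j$ tends to $1$ in $L^2$, and the average of the $L_j-\tilde L_j$ tends to $0$ in $L^1$. This proves the claim.

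*Step 2: a perturbation hidden by privacy.* For $0\le s\le c/2$ and large $n$,
$$Q_{j,s}=Q_j+s\{\delta_{x_j}-Q_j(\cdot\mid B_j)\}$$
is a probability measure, where $\delta_{x_j}$ is the point mass at $x_j$. Let $\Pi(s)$ be the power against $Q_{j,s}$, averaged over $j\in E_n$. By Step 1, $\Pi(0)\le\alpha+o(1)$.

Apply the definition of privacy to rejection and to acceptance. As one observation of $X$ varies, $\psi$ oscillates by at most $(e^\varepsilon-1)\min\{\psi(X),1-\psi(X)\}$. Differentiating the product measure therefore gives
$$\Pi'(s)\le n(e^\varepsilon-1)\min\{\Pi(s),1-\Pi(s)\}.$$
The Laplace distribution function $\mathsf L$ satisfies $\mathsf L'=\min\{\mathsf L,1-\mathsf L\}$. Apart from the trivial case $\psi\equiv0$, it follows that
$$\mathsf L^{-1}(\Pi(s))\le\log(2\alpha)+o(1)+n(e^\varepsilon-1)s .$$
Choose $s=\vartheta\log(1/(4\alpha\alpha'))/\{n(e^\varepsilon-1)\}$, which tends to zero. The right side then stays a fixed distance below $\log(1/(2\alpha'))=\mathsf L^{-1}(1-\alpha')$. Hence $\limsup\Pi(s)<1-\alpha'$. Let $Q_n=Q_{j,s}$ for an index $j$ whose power is at most $\Pi(s)$.

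*Step 3: the separation.* The total variation distance between $Q_n$ and $P_n$ is $O(a+s)=O(t_n)$. Expanding $Q_n^{\otimes r}$ around $P_n^{\otimes r}$ and using (ii), we obtain
$$\theta_j(Q_n)=\Delta+\int g_j\,d(Q_n-P_n)+O(t_n^2)\ge\Delta+a\sigma^2+s\omega-O(t_n^2).$$
Finally, $0\le1/\varepsilon-1/(e^\varepsilon-1)\le1/2$ and $1/n=o(t_n)$. So $a\sigma^2+s\omega\ge\vartheta t_n-o(t_n)$, and $\theta_j(Q_n)\ge\Delta+(1-\eta)t_n$ for large $n$. ∎
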